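\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ps}{\psi^{\mathrm{stat}}}
\newcommand{\pc}{\psi^{\mathrm{comp}}}
\newcommand{\pu}{\psi^{\mathrm{unif}}}
\DeclareMathOperator{\rank}{rank}

\title{Optimal Sampling Designs for Polynomial-Time Estimation\\ of Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the connection probabilities of a network on $n$ nodes when only $m$ pairs can be observed and the statistician chooses which. We give a non-adaptive design and a polynomial-time estimator whose risk, for block models with $k$ balanced communities and density at most $\rho$, is $\rho(n+k^2)/m+\rho\min(n^{-1/2},k/\sqrt m)$ up to logarithms. The first term is unavoidable for every estimator and every design, adaptive or not. The second is unavoidable for low-degree polynomials under every non-adaptive design. We obtain the same characterization for H\"older graphons. In particular, for $m\le n^{3/2}$ the minimax rate is reached in polynomial time, for all numbers of communities and all smoothness levels, although uniform sampling exhibits a polynomial gap.
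\end{abstract}

\section{Introduction}

In many networks, finding out whether two nodes are linked takes an experiment. One then measures a small part of the pairs and predicts the others by estimating the matrix of connection probabilities.

The statistical limits of this problem are well understood. Minimax rates were found by Gao, Lu and Zhou \cite{GLZ} for dense graphs, by Klopp, Tsybakov and Verzelen \cite{KTV} for sparse graphs, and by Gao, Lu, Ma and Zhou \cite{GLMZ} under uniform sampling. Gaucher and Klopp \cite{GK} proved an oracle inequality for maximum likelihood under non-uniform sampling. All these estimators search over the partitions of the nodes.

Whether this search can be avoided is a long-standing question. Gaucher and Klopp argue that it can, by variational approximation. Their guarantee requires a fixed number of communities and a connectivity matrix that is fixed up to scaling and has distinct columns. Without such assumptions, the reference polynomial-time method is singular value thresholding \cite{Cha,Xu}, whose rate is slower by a polynomial factor. For a fully observed dense graph, Luo and Gao \cite{LG} showed that low-degree polynomials cannot substantially improve on its rate $k/n$ when $k\le\sqrt n$. For $\alpha$-H\"older graphons with $\alpha>1/2$ they obtained a lower bound of order $n^{-(2\alpha+1)/(2\alpha+2)}$, against the upper bound $n^{-2\alpha/(2\alpha+1)}$, and left the discrepancy open.

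In this work we show that the answer depends on which pairs are observed. We give one design under which the minimax rate is attained in polynomial time, up to logarithms, for a wide range of budgets. No separation between communities is needed. Outside that range, we prove that no non-adaptive design lets low-degree polynomials improve substantially on our estimator. The case of full observation settles the question left in \cite{LG}.

Several of our ideas have precedents. Clustering a densely queried subset and growing the clusters is standard for clustering with a faulty oracle \cite{MS,PZ}. There the queries are adaptive, the connectivity matrix has two values, and the known efficient bounds exceed the information-theoretic ones by powers of $k$. Passing information from a seed along a chain of blocks is the principle of spatial coupling, used in \cite{BDMKZ} as a proof device for rank-one estimation with a known prior. Comparing nodes through inner products of rows comes from neighborhood smoothing \cite{ZLZ}. That $k=\sqrt n$ marks a change of regime is known for community recovery \cite{CMSW,CGV}. Finally, the model of a non-adaptive design followed by a low-degree polynomial is due to Mardia, Verchand and Wein \cite{MVW}, who used it for planted clique detection.

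\subsection{Graphon model and sampling designs}

Let $(\Omega,\mu)$ be a probability space and $W:\Omega^2\to[0,\rho]$ a symmetric measurable function, where $\rho\in(0,1]$ is known. The latent variables $\xi_1,\dots,\xi_n$ are i.i.d.\ with law $\mu$. Given them, the entries $A_{ij}=A_{ji}$, $i<j$, are independent Bernoulli variables with means $\Theta_{ij}=W(\xi_i,\xi_j)$. The risk is measured on all pairs, observed or not:
\[
\cR(\widehat\Theta,W)=\frac1{n^2}\,\E\sum_{i<j}(\widehat\Theta_{ij}-\Theta_{ij})^2 .
\]
We assume $n\ge3$ and $1\le m\le\binom n2$. A \emph{non-adaptive design} is a random set of pairs, independent of $(\xi,A)$, on which $A$ is observed. An \emph{adaptive design} chooses each pair after seeing the previous answers. A design has \emph{budget} $m$ if it observes at most $m$ pairs in expectation, whatever the graphon. The \emph{uniform design} observes each pair independently with probability $m/\binom n2$.

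\subsection{Block models and smooth graphons}

For $2\le k\le n$, the class $\mathcal B(k,\rho)$ consists of the stochastic block models with values in $[0,\rho]$ in which each community has probability at least $1/k$. The connectivity matrix is arbitrary.

For $\alpha,L>0$, the class $\mathcal H(\alpha,L,\rho)$ consists of the graphons $W=\rho f$ on $[0,1]$ with the uniform law, where $f$ takes values in $[0,1]$, its partial derivatives of orders $1,\dots,\lceil\alpha\rceil-1$ are bounded by $L$, and those of order $\lceil\alpha\rceil-1$ are H\"older with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $L$.

Our results involve the following three rates.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 & \mathcal B(k,\rho) & \mathcal H(\alpha,L,\rho)\\ \hline
\ps & \rho(n+k^2)/m & \rho n/m+\rho^2(\rho m)^{-\frac{\alpha}{\alpha+1}}\\
\pc & \rho\min(n^{-1/2},\,k/\sqrt m) & \min\big(\rho n^{-1/2},\ \rho^2(\rho^2m)^{-\frac{\alpha}{2\alpha+1}}\big)\\
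\pu & \rho\,n\min(k,\sqrt n)/m & \min\big(\rho n^{3/2}/m,\ \rho^2(\rho m/n)^{-\frac{2\alpha}{2\alpha+1}}\big)
\end{array}
\]

\subsection{Outline of the paper}

Section \ref{sec:upper} presents the design and an oracle inequality for our estimator. Section \ref{sec:lower} gives the lower bounds and locates the computational gap. Section \ref{sec:ccl} lists what remains open. All proofs are in Section \ref{sec:proofs}.

\subsection{Notations}

\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. We write $|\cdot|_1,|\cdot|_2$ for vector norms and $\|\cdot\|_F$ for the Frobenius norm.
\item The \emph{profile} of node $i$ is $w_i=W(\xi_i,\cdot)$. For a vector $u\in\mathbb R^n$ we put $w_u=\sum_iu_iw_i$. The canonical basis of $\mathbb R^n$ is $(e_i)$.
\item $C,c$ are positive constants that may change between occurrences. They are absolute, except that they may depend on $(\alpha,L)$ for H\"older classes.
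\item $x\lesssim y$ means $x\le C(\log n)^Cy$.
\end{itemize}

\section{Convergence rate for a polynomial-time estimator}\label{sec:upper}

\subsection{The design and the estimator}

We observe each pair $i<j$ independently with probability
\begin{equation}\label{eq:design}
\Pi_{ij}=\min\Big(1,\frac{M}{ij}\Big),\qquad M=\frac{m}{(1+\log n)^2}.
\end{equation}
Since $\sum_{i<j}1/(ij)\le(1+\log n)^2$, this design has budget $m$. It does not depend on $\rho$, $k$ or $\alpha$. It contains the hyperbolic cross $\{ij\le M\}$, and therefore fully observed rectangles of area about $M$ and of all shapes.

The estimator is constructed in Section \ref{sec:proofs}; here is the idea. Suppose that there are $K$ types of nodes and that we want squared distances between profiles up to an error $\rho\eta$. Comparing two rows of $A$ takes about $\eta^{-2}$ columns, which is affordable for only a few rows. Comparing a row with an average of $t$ similar rows takes about $\eta^{-2}/t+\eta^{-1}$ columns. We therefore start with about $K$ long rows, and repeatedly double the number of rows while halving their length. At the end, each node is classified from about $m/n$ observations. We call this procedure the \emph{ladder}.

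Two difficulties arise. The norm of a profile cannot be estimated from its own Bernoulli row. Moreover, naive regrouping multiplies the error by a constant at each of the $\log n$ steps. We deal with the first by a pruning argument, and with the second by a Frank--Wolfe iteration \cite{FW} which makes the errors add up instead.

The ladder needs $\eta\ge n^{-1/2}$. For higher accuracy we use singular value thresholding on a square core of side about $\sqrt m$. A penalized least squares fit then chooses among the resulting partitions.

\subsection{Upper bound on the risk}

Let $\delta_K(W)$ be the infimum of the numbers $\delta$ for which $\Omega$ has a measurable partition into \emph{cells} of probability at least $1/K$, with $\|W(x,\cdot)-W(y,\cdot)\|^2\le\delta$ whenever $x,y$ share a cell. Let $\tau_r(W)$ be the squared $L^2(\mu\otimes\mu)$ distance from $W$ to the kernels of rank at most $r$.

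\begin{thm}\label{thm:upper}
Under the design \eqref{eq:design}, there is an estimator with entries in $[0,\rho]$, computable in polynomial time from the data and $(n,m,\rho)$, such that for every graphon $W$ with values in $[0,\rho]$ and all integers $K,r\ge1$,
\[
\cR(\widehat\Theta,W)\lesssim\delta_K(W)+\frac{\rho(n+K^2)}{m}
+\min\Big\{\frac{\rho}{\sqrt n},\ \tau_r(W)+\frac{\rho r}{\sqrt m}\Big\}.
\]
\end{thm}

\begin{cor}\label{cor:upper}
On each class $\mathcal B(k,\rho)$ and $\mathcal H(\alpha,L,\rho)$, the same estimator satisfies
\[
\sup_W\cR(\widehat\Theta,W)\lesssim\min(\rho^2,\ \ps+\pc).
\]
\end{cor}

\section{Lower bounds over all designs}\label{sec:lower}

In both theorems below, the supremum is over $\mathcal B(k,\rho)$ or over $\mathcal H(\alpha,L,\rho)$. The first extends the minimax lower bounds of \cite{GLZ,KTV,GLMZ}, up to a logarithm, to adaptive designs. Its proof is a standard information argument.

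\begin{thm}\label{thm:stat}
For every design with budget $m$, adaptive or not, and every estimator,
\[
\sup_W\cR(\widehat\Theta,W)\ge c\min(\rho^2,\ps).
\]
\end{thm}

We say that an estimator has \emph{degree $D$} if each of its entries is a polynomial of degree at most $D$ in the observed entries of $A$. The coefficients may depend arbitrarily on the set of observed pairs. Polylogarithmic degree is a common proxy for polynomial time in estimation \cite{SW,LG}.

\begin{thm}\label{thm:comp}
Let $D\ge1$. For every non-adaptive design with budget $m$ and every estimator of degree $D$,
\[
\sup_W\cR(\widehat\Theta,W)\ge cD^{-6}\min(\rho^2,\pc).
\]
For the uniform design, the same bound holds with $\pu$ in place of $\pc$.
\end{thm}

Thus the bound of Corollary \ref{cor:upper} is matched, up to logarithms, by the lower bound for polylogarithmic degree over all non-adaptive designs. Let us draw three consequences.

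\medskip\noindent\textbf{No gap for small budgets.} If $m\le n^{3/2}$, then $\pc\le\rho n/m\le\ps$. Our estimator is then minimax up to logarithms, among all designs and estimators, simultaneously for all $k$ and $\alpha$. This conclusion involves no computational hypothesis. For block models, $\pc$ is at most of order $\ps$ exactly when $m$ is at most of order
\[
n^{3/2}+k^2\sqrt n+n^2/k^2 .
\]

\noindent\textbf{Uniform sampling is polynomially worse.} For $k\le\sqrt n$, the rate $\pu$ is $k$ times the minimax rate. For dense Lipschitz graphons and $m=n^{3/2}$, our risk is $n^{-1/2}$ up to logarithms, while $\pu=n^{-1/3}$.

\medskip\noindent\textbf{Full observation.} For $\rho=1$ and $m=\binom n2$, the rate $\ps+\pc$ on H\"older classes is of order
\[
n^{-\frac{2\alpha}{2\alpha+1}}\ \ (\alpha\ge\tfrac12),\qquad n^{-\frac12}\ \ (\tfrac13\le\alpha\le\tfrac12),\qquad n^{-\frac{2\alpha}{\alpha+1}}\ \ (\alpha\le\tfrac13).
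\]
So the rate of singular value thresholding is optimal in the low-degree sense for $\alpha\ge1/2$, and can be improved in polynomial time for $\alpha<1/2$.

\section{Conclusion}\label{sec:ccl}

A single sampling design removes the computational gap of graphon estimation for all budgets up to $n^{3/2}$, and we have identified the rate that remains beyond this point.

The results have limits. Theorem \ref{thm:comp} concerns polynomials and non-adaptive designs. It is evidence, not proof, of hardness for general algorithms, and the low-degree heuristic has counterexamples in other problems \cite{BHJK}. We do not claim that our estimator has low degree. The upper bound depends on the probability of the smallest community, and its logarithmic factors are large. Whether adaptive designs can reduce $\pc$ is open.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:upper}}

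We may assume that $n$ exceeds an absolute constant. Events of probability $O(n^{-2})$ will be ignored, since they contribute $O(\rho^2n^{-2})=O(\rho n/m)$ to the risk. Two technical lemmas are stated in Section \ref{sec:tech}.

Split the nodes according to their index modulo $3$. One class consists of the \emph{training nodes}, and the union $I$ of the other two consists of the \emph{test nodes}. We estimate $\Theta$ on pairs inside $I$. The three choices of the training class cover all pairs.

Since $\delta_K$ is non-increasing, we may take $K$ to be a power of two. Put $B=\lceil\log^5n\rceil$ and $M_0=M/(8B^2)$. Let $n_0$ and $s_*$ be the largest powers of two not exceeding $n/(2B)$ and $\min(n_0,\sqrt{M_0})$ respectively. Let $s_0=s_0(K)$ be the smallest power of two that is at least $80K\log n$. We may assume
\begin{equation}\label{eq:adm}
M_0\ge n_0,\qquad \rho s_*\ge1,\qquad s_0\le s_* .
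\end{equation}
Indeed, $\sqrt m\lesssim s_*$ and $\sqrt m\le n$. So if one of these conditions fails, then $\rho^2\lesssim\rho(n+K^2)/m$, and any estimator with entries in $[0,\rho]$ satisfies the theorem.

For a power of two $s\le n_0$, let $V(s)$ be the set of training nodes with index in $(Bs,2Bs]$. It has at least $Bs/4$ elements. Let $d(s)$ be the largest power of two not exceeding $\min(n_0,M_0/s)$. By \eqref{eq:design},
\begin{equation}\label{eq:obs}
\text{if $sd\le M_0$, every pair between $V(d)$ and a node of index at most $4Bs$ is observed.}
\end{equation}
With $s=n_0$, this applies to all nodes, because $n<4Bn_0$.

For a labeling $z$ of $I$ with classes $\Gamma$, define
\[
\cE(z)=\frac1n\sum_{\Gamma}\frac1{|\Gamma|}\sum_{i,l\in\Gamma}\|w_i-w_l\|^2 .
\]
The next two lemmas construct labelings with at most $s_0$ classes. They run in polynomial time and use no pair inside $I$.

\begin{lem}\label{lem:ladder}
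Given $K$, one can compute $O(\log n)$ labelings, one of which satisfies
\[
\E\,\cE(z)\lesssim\delta_K+\rho(n+K^2)/m+\rho/\sqrt n .
\]
\end{lem}

\begin{lem}\label{lem:core}
Given $K$, one can compute a labeling such that, for all $r\ge1$,
\[
\E\,\cE(z)\lesssim\delta_K+\rho n/m+\tau_r+\rho r/\sqrt m .
\]
\end{lem}

Let $\mathcal Z$ be the list of these labelings, over all powers of two $K$ satisfying \eqref{eq:adm}. Thin the observed pairs inside $I$ so that each is retained independently with probability $p=M/n^2\le\Pi_{ij}$. Consider the matrices $(Q_{z(i)z(j)})$, where $z\in\mathcal Z$ and $Q$ is symmetric with entries in $\{0,\rho/n,\dots,\rho\}$. If $z$ was built with the parameter $K$, give this matrix the weight $\kappa=\log|\mathcal Z|+s_0(K)^2\log(n+1)$.

Our estimator $\widehat\Theta$ is the penalized least squares estimator of Lemma \ref{lem:ls} over this family, computed on the retained pairs. For each $z$ the minimization separates over blocks, so it takes polynomial time.

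It remains to bound the approximation error. Let $\bW=(W(\xi_i,\xi_j))_{i,j\in I}$, diagonal included. By \eqref{eq:emp} below, we have for all $i,l\in I$
\[
\sum_{j\in I}(\bW_{ij}-\bW_{lj})^2\le2n\|w_i-w_l\|^2+C\rho^2\log n .
\]
Let $P$ be the orthogonal projection onto vectors that are constant on the classes of $z$. Then $P\bW P$ is symmetric and block constant, with entries in $[0,\rho]$, and
\[
\|\bW-P\bW P\|_F^2\le4\|\bW-P\bW\|_F^2
=\sum_\Gamma\frac2{|\Gamma|}\sum_{i,l\in\Gamma}\sum_{j\in I}(\bW_{ij}-\bW_{lj})^2
\le4n^2\cE(z)+C\rho^2n\log n .
\]
Rounding changes each entry by at most $\rho/n$. Apply Lemma \ref{lem:ls} conditionally on $\xi$ and $\mathcal Z$. For each $z\in\mathcal Z$ built with the parameter $K$, it gives
\[
\frac1{n^2}\sum_{i<j\in I}(\widehat\Theta_{ij}-\Theta_{ij})^2\lesssim\cE(z)+\frac{\rho^2}{n}+\frac{\rho K^2}{m}.
\]
Since $\rho^2/n\le\rho n/m$, Lemmas \ref{lem:ladder} and \ref{lem:core} complete the proof. \qed

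\subsection{Proof of Lemma \ref{lem:ladder}}

Let $s_\ell=2^\ell s_0$ and $d_\ell=d(s_\ell)$ for $0\le\ell\le\ell^*$, where $s_{\ell^*}=n_0$. With $\Lambda=\frac12\min(n_0,M_0/s_0)$ we have $2^\ell d_\ell\ge\Lambda$ for all $\ell$. Put
\[
R_*^2=\delta_K+\frac{36\rho}{d_{\ell^*}}+\frac{15\rho}{\sqrt\Lambda}
\ \lesssim\ \delta_K+\frac{\rho n}{m}+\frac{\rho}{\sqrt n}+\rho\sqrt{\frac Km}.
\]
Since $\sqrt{K/m}\le n^{-1/2}+K\sqrt n/m\le n^{-1/2}+(n+K^2)/m$, it suffices to obtain $\cE(z)\lesssim R_*^2$. This is trivial if $R_*\ge\rho$, so assume $R_*<\rho$. Also $R_*\ge1/n$, by \eqref{eq:adm}.

We run the procedure below for every power of two $R\in[1/n,2]$. A run in which some instruction cannot be carried out returns the constant labeling. We analyze the run with $R_*<R\le2R_*$. Fix a partition of $\Omega$ into cells of probability at least $1/K$ within which profiles are at distance at most $R$. The cell of a node is that of its latent variable.

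\medskip\noindent\textbf{Batches.} Let $J=\lceil80\log n\rceil$ and $N=\lceil\log^2n\rceil$. A \emph{row batch} at level $\ell$ is a set of $s_\ell$ nodes of $V(s_\ell)$. A \emph{column batch} at level $\ell$ is a set of $Jd_\ell$ nodes of $V(d_\ell)$. The batches of a run are fixed in advance and disjoint. This is possible because a run takes $O(s\log^4n)$ nodes from each $V(s)$. By \eqref{eq:obs}, a column batch at level $\ell$ is fully observed against all row batches at levels up to $\ell$. At level $\ell^*$ it is also fully observed against $I$.

By Chernoff's bound, we may assume that each row batch at level $\ell$ has at least $2^{\ell+2}$ nodes in each cell.

We write $G(u,v)$ for the estimate of $\langle w_u,w_v\rangle$ given by Lemma \ref{lem:mom} on the current column batch. The vectors $u,v$ will always have disjoint supports and be determined before this batch is used. A run computes at most $n^5$ such estimates, so we may assume that they all satisfy the bound of that lemma. By the choice of $R$, this has two consequences. At level $0$,
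\begin{equation}\label{eq:err0}
|G(e_i-e_j,e_{i'}-e_{j'})-\langle w_i-w_j,w_{i'}-w_{j'}\rangle|\le R^2 .
\end{equation}
At level $\ell$, if $v$ is the difference of two probability vectors with entries at most $2^{1-\ell}$, then $|v|_2^2\le4\cdot2^{-\ell}$ and
\begin{equation}\label{eq:err}
|G(u,v)-\langle w_u,w_v\rangle|\le R\|w_v\|+R^2 .
\end{equation}

\noindent\textbf{Step 1: pruning.} Take two row batches $\cA,\cA'$ and one column batch at level $0$. We call the nodes of $\cA$ \emph{anchors}. We maintain a graph on $\cA\cup\cA'$ and a number $h$ such that
\begin{center}
nodes in the same cell are adjacent, and adjacent nodes satisfy $\|w_i-w_j\|\le h$.
\end{center}
Start with the complete graph and the smallest $h\ge\rho$ of the form $10R\cdot2^t$, with $t\ge0$ an integer. While $h\ge20R$, delete simultaneously all edges $\{i,j\}$ for which there are neighbors $i'$ of $i$ and $j'$ of $j$, the four nodes being distinct, such that
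\[
G(e_i-e_j,e_{i'}-e_{j'})>3Rh+R^2 .
\]
Then halve $h$.

Let us check the invariant. If $i,j$ share a cell, then $\|w_{i'}-w_{j'}\|\le3h$. The true inner product is at most $3Rh$, so the edge survives by \eqref{eq:err0}. Conversely, let $\{i,j\}$ survive and put $\Delta=\|w_i-w_j\|$. Choosing $i'$ in the cell of $i$ and $j'$ in the cell of $j$ gives $\Delta^2-2R\Delta\le3Rh+2R^2$. If $\Delta\ge h/2$, the left side would be at least $h^2/4-Rh\ge4Rh$, which is impossible. So $\Delta<h/2$.

The loop ends with $h=10R$. For each anchor $a$, choose a neighbor $a'\in\cA'$, and set $c_a^{-1}=e_a$ and $c_a^0=e_{a'}$.

We shall construct probability vectors $c_a^\ell$ for $1\le\ell\le\ell^*$, supported on the row batches of level $\ell$, such that
\begin{equation}\label{eq:inv}
\max_i(c_a^\ell)_i\le2^{-\ell},\qquad\|w_{c_a^\ell}-w_a\|\le R_\ell:=(10+50\ell)R .
\end{equation}
This holds for $\ell=0$. Vectors belonging to different levels $-1,0,\dots,\ell^*$ have disjoint supports.

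\medskip\noindent\textbf{Step 2: localization.} Suppose that the levels below $\ell$ have been built. Write $u_a=c_a^{\ell-2}$, $v_a=c_a^{\ell-1}$ and $h=R_{\ell-1}$. Both $w_{u_a}$ and $w_{v_a}$ are within $h$ of $w_a$. Given a new node $i$, say that the anchor $a$ \emph{accepts} $i$ if
\[
G\Big(e_i-\frac{u_a+u_b}2,\ v_b-v_a\Big)\le15h^2\quad\text{for all }b\in\cA .
\]
We claim that
\begin{equation}\label{eq:loc}
\text{$a$ accepts all new nodes of its cell, and any $i$ accepted by $a$ has $\|w_i-w_a\|\le13h$.}
\end{equation}
Let $g$ be the statistic above and $\Delta=\|w_b-w_a\|$. The vector $w_{v_b}-w_{v_a}$ is within $2h$ of $w_b-w_a$. If $i$ is in the cell of $a$, then $w_i-(w_{u_a}+w_{u_b})/2$ is within $2h$ of $-(w_b-w_a)/2$. The true inner product therefore differs from $-\Delta^2/2$ by at most $3h\Delta+4h^2$. By \eqref{eq:err}, the estimation error is at most $h\Delta+3h^2$. Hence
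\[
g\le-\Delta^2/2+4h\Delta+7h^2\le15h^2 .
\]
For any $i$, take $b$ in the cell of $i$. The same computation gives $g\ge\Delta^2/2-4h\Delta-7h^2$. Acceptance then forces $\Delta\le12h$, which proves \eqref{eq:loc}.

\medskip\noindent\textbf{Step 3: building level $\ell$.} We perform rounds $j=1,\dots,N+1$. Each round uses a new row batch and a new column batch at level $\ell$, shared by all anchors. Fix an anchor $a$. In round $j$, among the nodes $i$ of the row batch accepted by $a$, select the $2^\ell$ nodes with the smallest values of
\[
G(e_i,\ x_{j-1}-v_a).
\]
For $j=1$ the selection among accepted nodes is arbitrary. Let $g_j$ be the uniform probability vector on the selected nodes, and put
\[
x_j=\frac1j\sum_{t\le j}g_t,\qquad c_a^\ell=\frac1N\sum_{j\le N}x_j .
\]
The first condition in \eqref{eq:inv} is clear.

For the second, write $y=w_{v_a}$, $y_j=w_{x_j}$ and $p_j=w_{g_j}$. By \eqref{eq:loc}, all $p_j$ and $y_j$ are within $13h$ of $w_a$. So $\|y_j-y\|\le14h$ and $\|p_{j+1}-y_j\|\le26h$. In round $j+1$, at least $2^\ell$ nodes of the cell of $a$ are accepted, and their profiles are within $R$ of $w_a$. Comparing the selected nodes with these and using \eqref{eq:err}, we get
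\[
\langle p_{j+1}-w_a,\ y_j-y\rangle\le R\|y_j-y\|+2\big(R\|y_j-y\|+R^2\big)\le44Rh .
\]
Put $f_j=\|y_j-y\|^2$. We have $y_{j+1}=y_j+(p_{j+1}-y_j)/(j+1)$ and
\[
2\langle w_a-y_j,y_j-y\rangle=\|w_a-y\|^2-f_j-\|y_j-w_a\|^2 .
\]
Expanding $f_{j+1}$ therefore yields
\[
(j+1)f_{j+1}\le jf_j+h^2-\|y_j-w_a\|^2+88Rh+\frac{676h^2}{j+1}.
\]
Sum over $j\le N$ and use $f_1\le196h^2$. By convexity,
\[
\|w_{c_a^\ell}-w_a\|^2\le\frac1N\sum_{j\le N}\|y_j-w_a\|^2
\le h^2+88Rh+\frac{196+676\log(N+1)}{N}\,h^2 .
\]
As $h/R=O(\log n)$, the last term is at most $12Rh$ for large $n$. The right side is then at most $(h+50R)^2=R_\ell^2$, which proves \eqref{eq:inv}.

\medskip\noindent\textbf{Step 4: labeling the test nodes.} Apply the test of Step 2 to all $i\in I$, with $u_a=c_a^{\ell^*-1}$, $v_a=c_a^{\ell^*}$, $h=R_{\ell^*}$ and a new column batch at level $\ell^*$. Let $z(i)$ be the first anchor that accepts $i$. By \eqref{eq:loc}, it exists and $\|w_i-w_{z(i)}\|\le13R_{\ell^*}\lesssim R_*$. Hence $\cE(z)\lesssim R_*^2$. \qed

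\subsection{Proof of Lemma \ref{lem:core}}

Write $s=s_*$ and $d=d(n_0)\le s$. Note that $1/d\lesssim n/m$. Take as rows $s$ nodes of $V(s)$. Take as columns a set $H$ of $d$ nodes of $V(d)$ and $s-d$ further nodes of $V(s)$, all distinct from the rows. By \eqref{eq:obs}, the resulting $s\times s$ submatrix $Y$ of $A$ is fully observed, and so are the pairs between $I$ and $H$.

Let $\bW$ now denote the conditional mean of $Y$ given $\xi$. Since $\rho s\ge1$, the matrix Bernstein inequality \cite{Tro} allows us to assume that $\|Y-\bW\|_{\rm op}\le\lambda/2$, where $\lambda=C\sqrt{\rho s}\,\log n$. Let $\widehat Y$ be obtained from $Y$ by keeping the singular values above $\lambda$, and let $\hat r$ be its rank. It minimizes $\|Y-Z\|_F^2+\lambda^2\rank Z$ over $Z$. So for $Z$ of rank at most $r$,
\[
\|\widehat Y-\bW\|_F^2+\lambda^2\hat r\le\|Z-\bW\|_F^2+\lambda^2r+\lambda\sqrt{r+\hat r}\,\|\widehat Y-Z\|_F .
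\]
The last term is at most $\lambda^2(r+\hat r)+\frac12\|\widehat Y-\bW\|_F^2+\frac12\|Z-\bW\|_F^2$. This gives the usual bound
\[
\|\widehat Y-\bW\|_F^2\le3\|Z-\bW\|_F^2+4\lambda^2r .
\]
Take for $Z$ the values of a rank-$r$ approximation of $W$, and clip the entries of $\widehat Y$ to $[0,\rho]$. Rows are exchangeable, columns are exchangeable, and the procedure is equivariant. So all entries have the same mean squared error $\nu$, and $\nu\lesssim\tau_r+\rho r/\sqrt m$.

Let $\cA$ be the set of the first $s_0$ rows. For $a\in\cA$, let $f_a$ be the restriction to $H$ of row $a$ of the clipped matrix. Define
\[
z(i)\in\arg\min_{a\in\cA}\sum_{j\in H}(A_{ij}-f_a(j))^2,\qquad i\in I .
\]
Write $\|\cdot\|_H^2$ for the average of squares over $H$, profiles being evaluated at $(\xi_j)_{j\in H}$. Put $\nu_a=\|w_a-f_a\|_H^2$, so that $\E\nu_a=\nu$.

Fix a partition into cells of probability at least $1/K$ and squared diameter at most $\delta_K+\rho/d$. By Chernoff's bound, we may assume that each cell $S$ contains at least $s_0\mu(S)/2$ nodes of $\cA$. Let $S_i$ be the cell of $i$. Lemma \ref{lem:ls} with $p=1$ and $\kappa\equiv\log s_0$, together with \eqref{eq:emp}, gives for all $i\in I$
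\[
\|w_i-f_{z(i)}\|_H^2\lesssim\delta_K+\frac\rho d+\min_{a\in\cA\cap S_i}\nu_a .
\]
The cell $S_i$ is independent of the training data. Given these data, the expectation of the minimum is therefore at most
\[
\sum_S\mu(S)\,\frac{\sum_{a\in\cA\cap S}\nu_a}{s_0\mu(S)/2}=\frac2{s_0}\sum_{a\in\cA}\nu_a,
\]
whose mean is $2\nu$. Finally, if $z(i)=z(l)$, then \eqref{eq:emp} gives
\[
\|w_i-w_l\|^2\le4\|w_i-f_{z(i)}\|_H^2+4\|w_l-f_{z(l)}\|_H^2+C\rho^2\log n/d .
\]
Hence $\E\,\cE(z)\lesssim\delta_K+\rho/d+\nu$. \qed

\subsection{Proof of Corollary \ref{cor:upper}}

On $\mathcal B(k,\rho)$ we have $\delta_k=\tau_k=0$, and we take $K=r=k$.

On $\mathcal H(\alpha,L,\rho)$, put $\bar\alpha=\min(\alpha,1)$. Equal intervals give $\delta_K\le C\rho^2K^{-2\bar\alpha}$. Piecewise Taylor expansion in the first variable gives $\tau_r\le C\rho^2r^{-2\alpha}$, as in \cite{Xu}. Take
\[
K=\lceil(\rho m)^{1/(2\bar\alpha+2)}\rceil,\qquad r=\lceil(\rho\sqrt m)^{1/(2\alpha+1)}\rceil .
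\]
Rounding up costs at most $C\rho/\sqrt m\le C\rho n/m$. For $\alpha>1$, the term $\rho^2(\rho m)^{-1/2}$ produced by $K$ is also at most $\rho n/m$. \qed

\subsection{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

Both lower bounds use the following graphons on $[0,1]$. Cut $[0,1]$ into $q$ equal intervals, and let $\zeta(x)$ be the index of the interval containing $x$. Let $\phi(x)=\phi_0(qx\bmod1)$, where $|\phi_0|\le1$ and $\phi_0(1-t)=-\phi_0(t)$ almost everywhere. For block models, $\phi_0$ equals $-1$ on $[0,\frac12)$ and $1$ elsewhere. For H\"older classes, $\phi_0$ is a fixed nonzero $C^\infty$ function with compact support in $(0,1)$. Given a symmetric $q\times q$ sign matrix $S$ and $0<\varepsilon\le1/2$, put
\begin{equation}\label{eq:hard}
W=\frac\rho2(1+\varepsilon T),\qquad T(x,y)=\phi(x)\phi(y)S_{\zeta(x)\zeta(y)} .
\end{equation}
In the first case, $W\in\mathcal B(k,\rho)$ if $2q\le k$. In the second, the derivatives of $T$ of order $j$ are $O(q^j)$, so $W\in\mathcal H(\alpha,L,\rho)$ if $\varepsilon\le c_0q^{-\alpha}$, for some $c_0=c_0(\alpha,L)\le1/2$.

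Write $\zeta_i=\zeta(\xi_i)$, $\phi_i=\phi(\xi_i)$ and $T_{ij}=T(\xi_i,\xi_j)$. The variables $\zeta_i,\phi_i$ are all independent, $\zeta_i$ is uniform, and $\phi_i$ is symmetric. Put $\sigma^2=\E\phi_i^2>0$.

We consider two priors. In each, there are independent uniform signs $\chi_g$ and side information independent of them. On a set $\mathcal P$ of at least $cn^2$ pairs, $T_{ij}$ is one of these signs times a number in $[-1,1]$. The number, and the index of the sign, are determined by the side information. Let $v$ be the sum over $g$ of the squared fraction of the pairs of $\mathcal P$ that use $\chi_g$.
\begin{enumerate}
\item Take $q=1$, $S=1$ and $\mathcal P=\{i\le n/2<j\}$. The $\chi_g$ are the signs of the $\phi_i$, $i\le n/2$, drawn at random when $\phi_i=0$. Then $v\le C/n$.
\item Take $q\le n$, and let $\mathcal P$ contain all pairs. The $\chi_g$ are the entries $S_{ab}$, $a\le b$, and the side information is $\xi$. Then $\E v\le C(q^{-2}+(nq)^{-1}+n^{-2})\le Cq^{-2}$.
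\end{enumerate}

Let $\widehat T$ be $(2\widehat\Theta/\rho-1)/\varepsilon$ clipped to $[-1,1]$, and let $Z$ be the average of $\widehat T_{ij}T_{ij}$ over $\mathcal P$. The Bayes risk is at least $c\rho^2\varepsilon^2(\sigma^4-2\E Z)$.

Compare the experiment with the one in which all answers are independent Bernoulli$(\rho/2)$ variables. Each observed pair contributes at most $\rho\varepsilon^2$ to the Kullback--Leibler divergence. By the chain rule, the total divergence is at most $m\rho\varepsilon^2$. In the reference experiment, $\widehat T$ is independent of the signs, so $Z$ is centered and sub-Gaussian with variance proxy $v$, given the side information. The Donsker--Varadhan inequality, applied conditionally and then averaged, gives
\[
t\,\E Z\le m\rho\varepsilon^2+t^2\,\E v/2\quad\text{for all }t>0 .
\]
Thus $\E Z\le(2m\rho\varepsilon^2\,\E v)^{1/2}$. The risk is therefore at least $c\rho^2\varepsilon^2$ as soon as $\rho\varepsilon^2\le c/(m\,\E v)$.

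The first prior yields $c\min(\rho^2,\rho n/m)$. For block models, the second prior with $q=\lfloor k/2\rfloor$ yields $c\min(\rho^2,\rho k^2/m)$. For H\"older classes, take $q=\lceil(\rho m)^{1/(2\alpha+2)}\rceil\le n$ and $\varepsilon=cq^{-\alpha}$. This yields $c\min(\rho^2,\rho^2(\rho m)^{-\alpha/(\alpha+1)})$. \qed

\subsection{Proof of Theorem \ref{thm:comp}}

We use the following result of Schramm and Wein \cite{SW}, in the form restated in \cite[Proposition 1]{LG}.

\begin{thm}[Schramm and Wein]\label{thm:SW}
Let $X$ be a random vector with entries in $[t_0,t_1]\subset(0,1)$, and let $x$ be a function of $X$. Given $X$, let the $Y_f$ be independent Bernoulli$(X_f)$ variables. Every polynomial $g$ of degree at most $D$ satisfies
\[
\E(g(Y)-x)^2\ge\E x^2-\sum_{|F|\le D}\frac{\kappa\big(x,(X_f)_{f\in F}\big)^2}{(t_0(1-t_1))^{|F|}},
\]
where $F$ ranges over sets of indices and $\kappa$ denotes the joint cumulant.
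\end{thm}

The bound also holds if $x$ is merely independent of $Y$ given $X$. To see this, apply it to $\E[x\mid X]$, which has the same joint cumulants with $X$.

Let $q=4^h$ with $h\ge0$ an integer. Identify the $q$ intervals with $\mathbb F_2^h\times\mathbb F_2^h$, and take in \eqref{eq:hard}
\[
S_{(a,b),(a',b')}=(-1)^{a\cdot b'+b\cdot a'} .
\]
The entries of $\Theta$ lie in $[\rho/4,3\rho/4]$, so we may use $t_0(1-t_1)\ge\rho/16$. Put $\eta=4\rho\varepsilon^2$ and $\kappa_{ij}(F)=\kappa(T_{ij},(T_f)_{f\in F})$. Note that $\kappa_{ij}(\emptyset)=0$ and $\E T_{ij}^2=\sigma^4$. For a fixed set $E$ of observed pairs, Theorem \ref{thm:SW} with $x=T_{ij}$ shows that every estimator of degree $D$ satisfies
\begin{equation}\label{eq:ld}
\cR\ge\frac{\rho\eta}{16}\Big(\frac{\sigma^4}4-\frac{\Sigma(E,\eta)}{n^2}\Big),\qquad
\Sigma(E,\eta)=\sum_{i<j}\ \sum_{F\subset E,\ 1\le|F|\le D}\eta^{|F|}\kappa_{ij}(F)^2 .
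\end{equation}

Let $F^+$ be the multigraph formed by $F$ and one extra edge $\{i,j\}$, called the root. Denote by $t=|F|+1$ its number of edges and by $v$ its number of vertices.

\begin{lem}\label{lem:cum}
We have $\kappa_{ij}(F)=0$ unless $F^+$ is connected and all its degrees are even. In that case,
\[
\kappa_{ij}(F)^2\le t^{2t}\,q^{-\max(0,\,2v-t-2)} .
\]
\end{lem}

\begin{proof}
If $F^+$ is disconnected, the variables split into two independent families, and the cumulant vanishes. In general,
\[
\kappa_{ij}(F)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{\Gamma\in\pi}\E\prod_{f\in\Gamma}T_f,
\]
where $\pi$ ranges over the partitions of the edges of $F^+$. Let $N_\Gamma$ be the adjacency matrix of $\Gamma$ over $\mathbb F_2$. For independent uniform binary vectors $a,b$,
\[
\E(-1)^{a^\top N_\Gamma b}=\mathbb P(N_\Gamma b=0)=2^{-\rank N_\Gamma}.
\]
Applying this to each of the $h$ coordinates, we obtain
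\[
\E\prod_{f\in\Gamma}T_f=q^{-\rank(N_\Gamma)/2}\prod_u\E\phi_u^{\deg_\Gamma(u)} .
\]
If $F^+$ has a vertex of odd degree, then so does some block of each partition, and all terms vanish. Otherwise, use $N_{F^+}=\sum_{\Gamma\in\pi}N_\Gamma$, the subadditivity of the rank, and $\sum_\pi(|\pi|-1)!\le t^t$. This gives $\kappa_{ij}(F)^2\le t^{2t}q^{-\rank N_{F^+}}$.

It remains to show that $\rank N_{F^+}\ge2v-t-2$. We use a zero forcing argument \cite{AIM}. Take an Euler tour $u_0,u_1,\dots,u_t=u_0$. Call a position $l\in\{1,\dots,t\}$ \emph{final} if $u_l$ does not occur at a later position. Exactly $t-v$ positions are not final. Let $U$ consist of $u_0$, $u_1$, and the vertices $u_{l+1}$ with $l$ not final. Then $|U|\le t-v+2$.

Suppose that $x\in\ker N_{F^+}$ vanishes on $U$. We show by induction along the tour that $x=0$. Assume that $x$ vanishes at $u_0,\dots,u_l$, where $1\le l<t$, and that $u_{l+1}$ is a new vertex outside $U$. Then $l$ is final. So every edge at $u_l$, except the next edge of the tour, leads to a vertex already visited. The equation $(N_{F^+}x)_{u_l}=0$ therefore gives $x_{u_{l+1}}=0$. Hence the kernel has dimension at most $|U|$, and the rank is at least $2v-t-2$.
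\end{proof}

\begin{lem}\label{lem:count}
Let $\gamma=\sigma^4/(16(D+1)^6)$. Suppose that $2|E|\le pn^2$ with $0<p\le1$, and that
\[
\eta\le\gamma\min\Big(\frac1{\sqrt n},\ \frac{q}{n\sqrt p}\Big).
\]
Then $\Sigma(E,\eta)\le\sigma^4n^2/8$.
\end{lem}

\begin{proof}
Consider a nonzero term. The multigraph $F^+$ has an Euler tour that starts with the root. Number its vertices in order of first appearance. This encodes the shape of $F^+$ as one of at most $t^t$ sequences.

Fix a shape, and let $\beta=v-t/2$. All degrees $d_u$ in $F^+$ are at least $2$, so $t\ge v$. The number of terms with this shape is at most the number $\mathcal N$ of maps from the $v$ vertices to $\{1,\dots,n\}$ that send each non-root edge into $E$.

We bound $\mathcal N$ by Finner's inequality \cite{Fin}. It states that $\E\prod_fg_f\le\prod_f(\E g_f^{1/y_f})^{y_f}$ for nonnegative functions $g_f$ of independent variables, provided that for each variable the weights $y_f>0$ of the functions depending on it sum to at most $1$. Give the edge $uu'$ the weight $1/\max(d_u,d_{u'})$. These weights are admissible, and each is at most $1/2$. Also
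\[
\sum_{uu'\in F^+}\frac1{\max(d_u,d_{u'})}\ge\sum_{uu'\in F^+}\Big(\frac1{d_u}+\frac1{d_{u'}}-\frac12\Big)=\beta .
\]
Dropping the root, we obtain $\mathcal N\le n^vp^{\beta-1/2}$.

If $\beta\ge1$, then by Lemma \ref{lem:cum} the shape contributes at most $t^{2t}$ times
\[
\eta^{t-1}q^{2-2\beta}n^vp^{\beta-1/2}
=n^2\,\eta\sqrt p\,(n\eta^2)^{t-v}\Big(\frac{pn^2\eta^2}{q^2}\Big)^{\beta-1}\le n^2\gamma^{t-1}.
\]
If $\beta<1$, then $t\ge2v-1$. We use $\mathcal N\le n^v$, and the shape contributes at most $t^{2t}$ times
\[
\eta^{t-1}n^v=n^2(n\eta^2)^{v-2}\eta^{t+3-2v}\le n^2\gamma^{t-1}.
\]
Since $3t\le6(t-1)$ for $t\ge2$,
\[
\frac{\Sigma(E,\eta)}{n^2}\le\sum_{t=2}^{D+1}t^{3t}\gamma^{t-1}\le\sum_{t\ge2}\big((D+1)^6\gamma\big)^{t-1}\le\frac{\sigma^4}8 .\qedhere
\]
\end{proof}

We now conclude. A non-adaptive design with budget $m$ has $|E|\le2m$ with probability at least $1/2$. On this event, apply \eqref{eq:ld} conditionally on $E$, and Lemma \ref{lem:count} with $p=\min(1,4m/n^2)$. We obtain
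\begin{equation}\label{eq:final}
\cR\ge c\rho\eta\quad\text{whenever}\quad\eta\le\frac\gamma4\min\Big(a,\frac qb\Big),
\end{equation}
with $(a,b)=(n^{-1/2},\sqrt m)$.

For the uniform design with sampling probability $p_0\le4m/n^2$, we have $\E\,\Sigma(E,\eta)=\Sigma(E_{\rm all},p_0\eta)$, where $E_{\rm all}$ is the set of all pairs. Lemma \ref{lem:count} with $p=1$ then gives \eqref{eq:final} with $(a,b)=(n^{3/2}/m,\ m/n)$.

For block models, let $q$ be the largest power of $4$ with $2q\le k$, so that $q>k/8$. The only other constraint is $\eta\le\rho$. We get $\cR\ge c\gamma\rho\min(\rho,a,k/b)$.

For H\"older classes, the other constraint is $\eta\le4c_0^2\rho q^{-2\alpha}$. Let $q$ be the largest power of $4$ not exceeding $\max(1,(\rho b)^{1/(2\alpha+1)})$. We get
\[
\cR\ge c\gamma\rho\min\big(\rho,\ a,\ \rho(\rho b)^{-2\alpha/(2\alpha+1)}\big).
\]
Substituting the two values of $(a,b)$ gives $\pc$ and $\pu$. \qed

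\subsection{Technical lemmas}\label{sec:tech}

If $g$ is a fixed function with $|g|\le\rho$ and $x_1,\dots,x_d$ are i.i.d.\ with law $\mu$, then Bernstein's inequality gives, with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:emp}
\Big|\frac1d\sum_{j\le d}g(x_j)^2-\|g\|^2\Big|\le\frac{\|g\|^2}2+\frac{C\rho^2\log n}d .
\end{equation}
We have used this for $g=w_i-w_l$, conditionally on $\xi_i,\xi_l$, with a union bound over $i,l$.

\begin{lem}\label{lem:mom}
Let $H$ be a set of $Jd$ nodes, split into $J=\lceil80\log n\rceil$ groups of size $d$. Let $u,v\in\mathbb R^n$ have disjoint supports outside $H$, with $|u|_1,|v|_1\le2$. They may depend on latent variables and edges not involving $H$. Let $G(u,v)$ be the median over the groups of the group averages of
\[
\Big(\sum_iu_iA_{ij}\Big)\Big(\sum_iv_iA_{ij}\Big),\qquad j\in H .
\]
With probability at least $1-n^{-10}$,
\[
|G(u,v)-\langle w_u,w_v\rangle|\le6\sqrt{\rho/d}\,\big(\|w_v\|+\sqrt\rho\,|v|_2\big).
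\]
\end{lem}

\begin{proof}
Condition on everything not involving $H$. The products are then i.i.d.\ in $j$. Given $\xi_j$, the two factors are independent, with means $w_u(\xi_j)$ and $w_v(\xi_j)$. Their second moments are at most $4\rho^2+4\rho\le8\rho$ and $w_v(\xi_j)^2+\rho|v|_2^2$. So each product has mean $\langle w_u,w_v\rangle$ and variance at most $8\rho(\|w_v\|^2+\rho|v|_2^2)$. By Chebyshev's inequality, each group average satisfies the bound with probability at least $3/4$. By Hoeffding's inequality, the median fails with probability at most $e^{-J/8}$.
\end{proof}

\begin{lem}\label{lem:ls}
Let $\theta$ be a vector with entries in $[0,\rho]$. Each index $j$ is observed independently with probability $p$, and then returns an independent $Y_j\sim\mathrm{Bernoulli}(\theta_j)$. Let $\mathcal F$ be a finite family of vectors with entries in $[0,\rho]$, with weights such that $\sum_{f}e^{-\kappa(f)}\le1$. Let $\hat f$ minimize
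\[
\sum_{j\ \mathrm{observed}}(Y_j-f_j)^2+8\rho\,\kappa(f)
\]
over $\mathcal F$. With probability at least $1-2n^{-10}$, for all $f\in\mathcal F$,
\[
|\hat f-\theta|_2^2\le3|f-\theta|_2^2+32\rho\,(\kappa(f)+10\log n)/p .
\]
\end{lem}

\begin{proof}
Let $Z(f)$ be the sum over observed $j$ of $(Y_j-f_j)^2-(Y_j-\theta_j)^2$. It is a sum of independent terms bounded by $2\rho$. Its mean is $\Delta_f=p|f-\theta|_2^2$, and its variance is at most $5\rho\Delta_f$. Put $x_f=\kappa(f)+10\log n$. By Bernstein's inequality and a union bound, with the stated probability,
\[
|Z(f)-\Delta_f|\le\sqrt{10\rho\Delta_fx_f}+\tfrac83\rho x_f\le\tfrac12\Delta_f+8\rho x_f\quad\text{for all }f .
\]
By the definition of $\hat f$, it follows that
\[
\tfrac12\Delta_{\hat f}\le Z(\hat f)+8\rho x_{\hat f}\le Z(f)+8\rho x_f\le\tfrac32\Delta_f+16\rho x_f .\qedhere
\]
\end{proof}

\end{document}
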